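\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{claim}[equation]{Claim}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\title[Seifert curves and integral surgeries]{Seifert curves and integral surgeries on hyperbolic tunnel-number-one knots: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha$ and $R$ be disjoint simple closed curves on the boundary of a genus two handlebody $H$, where $H[R]$ is the exterior of a hyperbolic knot in $S^3$ and $\alpha$ is Seifert in $H$. Kang proved that the slope of $\alpha$ is meridional or integral.

We give a short proof of this theorem from classical results. The wave theorem of Homma, Ochiai and Takahashi supplies an arc of meridional slope with interior disjoint from $R$. Hyperbolicity forces $R$ to run between the strands of $\alpha$, and this keeps the intersection number of the arc with $\alpha$ at most one. We neither list the diagrams of $R$ nor locate the arc.
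\end{abstract}

\maketitle

\section{Introduction}

For a simple closed curve $\alpha$ on the boundary of a genus two handlebody $H$, let $H[\alpha]$ be the result of attaching a 2-handle along $\alpha$. The curve is \emph{primitive} if $H[\alpha]$ is a solid torus, and \emph{Seifert} if $H[\alpha]$ is any other Seifert-fibered space. A knot on a genus two Heegaard surface of $S^3$ is in \emph{primitive/Seifert position} if it is primitive on one side and Seifert on the other. Dean \cite{D03} used such positions to construct Seifert-fibered Dehn surgeries. Kang \cite{K20} showed that for hyperbolic tunnel-number-one knots the primitive half of the condition is automatic, in the following sense.

\begin{thm}[Kang]\label{main}
Let $H$ be a genus two handlebody and let $\alpha,R\subset\partial H$ be disjoint simple closed curves. Assume that $H[R]$ is the exterior of a hyperbolic knot $k\subset S^3$, that $\alpha$ is Seifert in $H$, and that $\alpha$ is not a meridian of $k$. Then some meridional curve $M\subset\partial H$ of $k$ crosses $\alpha$ transversely in exactly one point.
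\end{thm}

\begin{thm}[Kang]\label{position}
Under the same hypotheses, $(\alpha,\partial H)$ is a primitive/Seifert position of $k$ whose surface-slope is the slope of $\alpha$.
\end{thm}

\begin{proof}
The curve $M$ bounds a disk in the handlebody complementary to $H$, so $\alpha$ is primitive there. Since $\alpha$ is a longitude of $k$, it is isotopic to $k$, and the framing given by $\partial H$ is the slope of $\alpha$.
\end{proof}

These theorems are evidence for the conjecture that all Seifert-fibered surgeries on hyperbolic knots in $S^3$ are integral. That conjecture holds when the surgered manifold is a lens space \cite{CGLS87}, is toroidal \cite{BZ98}, or contains a Klein bottle \cite{GL95}. We do not use these results.

The only earlier proof of Theorem~\ref{main} that we know is the one in \cite{K20}. It starts from the three R-R diagrams of Seifert curves \cite{K20b} and lists the diagrams of $R$ compatible with each. Nonhyperbolic diagrams are discarded using \cite{K20a}. In the others, Berge's distinguished wave \cite{B20}, which determines the meridian, is located using \cite{K21}, according to the signs and sizes of the parameters.

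Our main idea is that the position of the wave does not matter. If the slope of $\alpha$ is not integral, then the wave crosses $\alpha$ twice in a row in the same direction. The subarc between these crossings misses $R$, so $R$ is confined to a once-punctured torus. For two of the three forms of $\alpha$, this splits the knot group over a cyclic subgroup, which is impossible. The third form is settled by a count of intersection numbers. So we need only the existence of a wave of meridional slope, and this follows in a few lines from \cite{HOT80}. Apart from standard facts on surfaces, 3-manifolds and free groups, the other results quoted are from \cite{BRZ88} and \cite{Z70}, and they serve only to put $\alpha$ in normal form.

Section~\ref{prelim} contains the two lemmas common to all cases. Sections~\ref{rect}, \ref{nonrect} and~\ref{mobius} treat the three forms of $\alpha$.

\medskip
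\noindent\textbf{Acknowledgement.} No result of \cite{B20, K20, K20a, K20b, K21} is assumed, but several ideas come from those papers. The use of a wave and the division into three forms are Kang's, as is the statement of Lemma~\ref{mform}. Lemma~\ref{meridian} is a weak form of Berge's theorem. Lemma~\ref{subgroup} is an algebraic version of the use of proper power curves to detect nonhyperbolicity in \cite{K20a, K21}. The disk exchange in Claim~\ref{nowave} corresponds to a change of cutting disks in \cite{K20}. Section~\ref{nonrect} follows \cite{K20} in using a separating curve $\Gamma$ to show that only the two ends of the wave count.

\section{Preliminaries}\label{prelim}

We keep the hypotheses of Theorem~\ref{main} throughout. Put $\Sigma=\partial H$, and let $H'$ be the closure of $S^3-H$. It is a handlebody in which $R$ bounds a nonseparating disk. The curve $\alpha$ is neither parallel to $R$ nor separating, for then $H[R]$ would be $H[\alpha]$ or a Dehn filling of it, and so not hyperbolic. Thus $\alpha$ represents a slope of $k$. Let $q\geq 1$ be its distance from the meridian. \emph{It suffices to prove that $q\leq 1$}, since a meridian in $\partial H[R]$ that crosses $\alpha$ once can be pushed off the 2-handle into $\Sigma$.

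Since $\pi_1(H[\alpha])$ has two generators, $H[\alpha]$ fibers over the disk with two exceptional fibers, or over the M\"obius band with one. We call $\alpha$ \emph{Seifert-d} or \emph{Seifert-m} accordingly. (The space over the M\"obius band with no exceptional fiber also fibers over the disk.)

Fix a hyperbolic metric on $\Sigma$ and take essential closed curves to be geodesics, so that no two form a bigon. The normal forms for $\alpha$ described below have no bigons, so straightening does not alter them. The hyperelliptic involution $J$ preserves every simple closed geodesic, and it exchanges the two sides exactly when the geodesic is nonseparating \cite{HS89}. We write $\Sigma|C$ for $\Sigma$ cut along $C$, and a dot for algebraic intersection number.

A \emph{complete system} for $H$ or $H'$ is a pair of disjoint curves bounding disks that cut the handlebody into a ball. A complete system $\{A,B\}$ for $H$ has a dual basis $x,y$ of $\pi_1(H)$: a loop reads $x^{\pm1}$ when it crosses $A$ and $y^{\pm1}$ when it crosses $B$. The surface $\Sigma|(A\cup B)$ is a sphere with four boundary circles $A^\pm,B^\pm$.

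The first lemma contains all further use of hyperbolicity.

\begin{lem}\label{subgroup}
Let $x,y$ be a basis of $\pi_1(H)$, let $S\geq2$, and let $i,j,r\in\mathbb Z$. Then $R$ is not conjugate into $\langle y^S,\,y^ix^ry^j\rangle$. In particular, $R$ meets every essential disk of $H$.
\end{lem}

\begin{proof}
The subgroup lies in $\langle u,v^n\rangle$ for some basis $u,v$ and some $n\neq\pm1$: take $(u,v,n)=(y^ix^ry^j,y,S)$ if $r=\pm1$, and $(y,x,r)$ otherwise. Suppose that $R$ is a word $W(u,v^n)$. The knot group $G=\langle u,v\mid R\rangle$ is torsion-free and not cyclic, so $u$ and $v$ have infinite order in $G$. If $n=0$, then $G$ is a nontrivial free product. Otherwise
\[
G=\langle u,z\mid W(u,z)\rangle *_{z=v^n}\langle v\rangle
\]
is a nontrivial amalgam over $\mathbb Z$. A nontrivial splitting of a compact 3-manifold group yields an essential surface whose group is conjugate into the edge group \cite{CS83}. Here that surface is a sphere, disk or annulus in $H[R]$, contrary to hyperbolicity.

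A curve missing an essential disk is conjugate into $\langle y\rangle$ for some basis. This is the case $r=j=0$, $i=1$.
\end{proof}

\begin{defn}[\textbf{Wave}]
Let $\{X,Y\}$ be a complete system for $H$ or $H'$, and let $C$ be a union of disjoint curves. A \emph{wave at $X$ relative to $C$} is an arc $\omega\subset\Sigma-(Y\cup C)$ that meets $X$ only in its endpoints, from the same side, and divides $X$ into two arcs that both meet $C$.
\end{defn}

Adding $\omega$ to these two arcs gives curves $X'$ and $X''$. Each bounds a disk in the same handlebody and meets $C$ fewer times than $X$ does. As there are no bigons, $\omega$ is essential in $\Sigma|(X\cup Y)$, so one of the two curves, say $X'$, is parallel to one of the other three boundary circles. That circle is not a copy of $X$, since $X$ meets $C$ minimally. Hence:
\begin{equation}\label{surgery}
\begin{gathered}
\omega\text{ separates one of $Y^\pm$ from the other two circles,}\\
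X'\text{ is parallel to }Y,\quad\text{and}\quad\{X'',Y\}\text{ is a complete system.}
\end{gathered}
\end{equation}

\begin{thm}[Homma--Ochiai--Takahashi \cite{HOT80}]\label{HOT}
If the two complete systems of a genus two Heegaard diagram of $S^3$ meet in more than two points, then there is a wave at a curve of one system relative to the other system.
\end{thm}

\begin{lem}\label{meridian}
Let $\{A,B\}$ be a complete system for $H$ with no wave relative to $R$. Then there is an arc $\omega$ with both endpoints on the same side of $R$, and otherwise disjoint from $R\cup A\cup B$, such that $|\omega\cdot\alpha|=q$.
\end{lem}

\begin{proof}
Extend $R$ to a complete system $\{R,M\}$ for $H'$ with $|M\cap(A\cup B)|$ least. Then $M$ is a meridian of $k$. Since $R$ meets both $A$ and $B$, and $M$ meets at least one of them, Theorem~\ref{HOT} gives a wave $\omega$. If it were at $A$ or $B$, it would be a wave relative to $R$ alone, because $R$ meets both resulting curves by Lemma~\ref{subgroup}. It is not at $M$, by \eqref{surgery} and the choice of $M$. So it is at $R$, and the union of $\omega$ with an arc of $R$ is parallel to $M$. As $\alpha$ misses $R$, we get $|\omega\cdot\alpha|=|M\cdot\alpha|=q$.
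\end{proof}

\begin{defn}[\textbf{Crossing arc}]
A \emph{crossing arc} is an arc in $\Sigma$ that meets $\alpha$ only in its endpoints, and from opposite sides.
\end{defn}

An arc $\omega$ with $|\omega\cdot\alpha|\geq2$ has two consecutive intersections with $\alpha$ of the same sign, and therefore contains a crossing arc.

\section{The case of a Seifert-$\mathrm d$ curve of rectangular form}\label{rect}

Suppose that $\alpha$ is Seifert-d. Then $Z=H[\alpha]$ is the union of two fibered solid tori $V_1,V_2$ along a vertical annulus, and $H$ is the handlebody of a genus two Heegaard splitting of $Z$.

\begin{thm}[Boileau--Rost--Zieschang \cite{BRZ88}]\label{BRZ}
Up to homeomorphism and the exchange of $V_1$ and $V_2$, the compression body of a genus two Heegaard splitting of $Z$ is a regular neighborhood of the union of $\partial Z$ with either
\begin{enumerate}
\item[(a)] a spanning arc of the annulus $V_1\cap V_2$, or
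\item[(b)] the core of $V_1$ and a radial arc of $V_1$ joining the core to $\partial Z$.
\end{enumerate}
\end{thm}

The curve $\alpha$ bounds the unique nonseparating disk of this compression body. So it is a meridian of the arc in (a), and of the core in (b). We say that $\alpha$ has \emph{rectangular form} if some separating essential disk of $H$ meets it in exactly two points. In (a), the part of the annulus lying in $H$ is such a disk.

\begin{prop}\label{rectprop}
If $\alpha$ is Seifert-d of rectangular form, then $q\leq1$.
\end{prop}

\begin{proof}
Among the separating essential disks meeting $\alpha$ twice, choose $E$ with $|\partial E\cap R|$ least. It cuts $H$ into two solid tori, and $\Sigma$ into once-punctured tori $T_A$ and $T_B$ containing their meridians $A$ and $B$. With suitable orientations $\alpha$ reads $x^Py^S$. Here $P,S\geq2$, since $\pi_1(H[\alpha])$ is not cyclic and has nontrivial center. The surfaces $L_A=T_A|\alpha$ and $L_B=T_B|\alpha$ are annuli with cores $x^P$ and $y^S$. Gluing them along the two arcs of $\partial E|\alpha$, one on each boundary circle, gives $\Sigma|\alpha$.

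Call the arcs of $(A\cup B)|\alpha$ \emph{edges}, and the components of $\Sigma|(\alpha\cup A\cup B)$ \emph{faces}. Every edge is a crossing arc. In $\Sigma|(A\cup B)$, the curve $\alpha$ consists of $P-1$ parallel arcs from $A^+$ to $A^-$, of $S-1$ parallel arcs from $B^+$ to $B^-$, and of two arcs that complete a cycle through the four circles. So the faces are the rectangles between parallel arcs and two octagons, and no face has two edges on the same circle.

\begin{claim}\label{edges}
$R$ meets every edge.
\end{claim}

\begin{proof}
Suppose that $R$ misses an edge $e$, say of $A$. Since $L_A|e$ is a disk, $R$ lies in the union of $L_B$ and one band in $T_A$. The group of this surface is generated by the core $y^S$ of $L_B$ and a loop $y^ix^ry^j$ passing once over the band. This contradicts Lemma~\ref{subgroup}.
\end{proof}

\begin{claim}\label{nowave}
$\{A,B\}$ has no wave relative to $R$.
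\end{claim}

\begin{proof}
Suppose there is one, say at $B$, and consider the arcs of $R$ in $\Sigma|(A\cup B)$. By \eqref{surgery} and the symmetry $J$, we may label $B^\pm$ so that all arcs at $A^+$ end on $B^-$, and all arcs at $A^-$ end on $B^+$. Each arc lies in a face, so none returns to its own circle. Thus every arc joins a $+$ circle to a $-$ circle, and $R$ always crosses $A$ in the same direction. Moreover $P=2$, since otherwise Claim~\ref{edges} makes $R$ run through a rectangle from $A^+$ to $A^-$.

Let $e_1,e_2$ be the edges of $A$, and let $\alpha_1\subset T_A$ and $\alpha_2$ be the arcs of $\alpha|A$. The edges cut $L_A$ into two squares, and $\Sigma|(\alpha\cup A)$ is the annulus $L_B$ with one square attached to each boundary circle. So each boundary circle of this annulus consists of copies of $e_1,\alpha_1,e_2,\alpha_2$, with one edge on $A^+$ and the other on $A^-$.

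Since $R$ meets both edges, some arc $\rho$ of $R|A$ joins $e_1$ to $e_2$. It also joins $A^+$ to $A^-$, so its ends are on the same boundary circle of the annulus. Hence $\rho$ is parallel to $\alpha_1$ or $\alpha_2$. Every arc of $R|A$ meets $B$ and $\alpha_1$ does not, so $\rho$ is parallel to $\alpha_2$. Take a regular neighborhood of the union of $A$ and the rectangle between $\rho$ and $\alpha_2$. Its boundary bounds a separating essential disk of $H$, meets $\alpha$ twice, and meets $R$ at most $2|A\cap R|-2$ times. But $|\partial E\cap R|\geq2|A\cap R|$, again because every arc of $R|A$ meets $B$. This contradicts the choice of $E$.
\end{proof}

If $q\geq2$, the arc given by Lemma~\ref{meridian} contains a crossing arc $\eta$ that misses $R$ and lies in a face. The face has two or four sides on $\alpha$, and these lie alternately on the two sides of $\alpha$. Hence $\eta$ cuts off a rectangle bounded by $\eta$, two subarcs of $\alpha$, and a single edge $e$. By Claim~\ref{edges}, $R$ enters this rectangle through $e$. It can leave only through $e$, which creates a bigon. So $q\leq1$.
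\end{proof}

\section{The case of a Seifert-$\mathrm d$ curve of non-rectangular form}\label{nonrect}

Now suppose that $\alpha$ is Seifert-d and does not have rectangular form, so that case (b) of Theorem~\ref{BRZ} holds. Removing the core and the radial arc from $V_1$ leaves $F\times[0,1]$, where $F$ is a once-punctured torus. Thus
\[
H=(F\times[0,1])\cup V_2,\qquad \alpha\subset F=F\times\{1\},
\]
and $V_2$ is attached along an annular neighborhood of a regular fiber $\beta\times\{0\}$. If $P,S\geq2$ are the indices of the exceptional fibers, then $|\alpha\cdot\beta|=P$ in $F$, and $\beta$ winds $S$ times around $V_2$.

\begin{prop}\label{nonrectprop}
If $\alpha$ is Seifert-d of non-rectangular form, then $q\leq1$.
\end{prop}

\begin{proof}
Cut $F$ into a square along disjoint arcs $a$ and $b$, where $a$ misses $\beta$, $b$ crosses $\beta$ once, and both meet $\alpha$ minimally. Then $|\alpha\cap a|=P$, and $r=|\alpha\cap b|$ is prime to $P$. After twisting $b$ along $\beta$, we have $1\leq r\leq P/2$. Let $A$ be the boundary of $a\times[0,1]$. Let $B$ be the boundary of a meridian disk of $V_2$ extended by $S$ parallel copies of $b\times[0,1]$. Then $\{A,B\}$ is a complete system for $H$.

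In $\Sigma|(A\cup B)$, the curve $\alpha$ has $P-r$ parallel arcs from $A^+$ to $A^-$. Between two consecutive copies of $b$ it has $r$ parallel arcs from $B^+$ to $B^-$. If $r=1$, take a regular neighborhood of the union of $A$ and a band containing the first family. Its boundary bounds a separating disk meeting $\alpha$ twice, contrary to assumption. Hence
\begin{equation}\label{range}
2\leq r\leq P-r.
\end{equation}

Each side of $\Gamma=\partial F$ in $\Sigma$ is the union of an annulus disjoint from $A$, with core $y^S$, and a band that crosses $A$ once. By Lemma~\ref{subgroup}, $R$ lies on neither side. So $R\cap F$ is a nonempty family of essential arcs. They miss $\alpha$, so they are parallel, and each separates the two copies of $\alpha$ in the pair of pants $F|\alpha$. Therefore $R$ meets every crossing arc in $F$. By \eqref{range}, each of the two families above has two adjacent arcs, and $R$ must run through the rectangle between them. So $R$ has an arc from $A^+$ to $A^-$ and an arc from $B^+$ to $B^-$. By \eqref{surgery}, $\{A,B\}$ has no wave relative to $R$. Let $\omega$ be the arc given by Lemma~\ref{meridian}.

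The component $N$ of $F|R$ containing $\alpha$ is an annulus with core $\alpha$. Each of its boundary circles consists of an arc of $R$ and an arc of $\Gamma$. Each component of $\omega\cap N$ contributes $0$ or $\pm1$ to $\omega\cdot\alpha$.

A component with both ends on $\Gamma$ is a proper arc of $F$ missing $a\cup b$. It is therefore inessential, parallel to $a$ or $b$, or a diagonal of the square. Up to sign, its intersection number with $\alpha$ is $0$, $P$, $r$ or $P\pm r$. None of these is $1$, by \eqref{range}, so the component contributes $0$.

Only the components containing an endpoint of $\omega$ remain. The involution $J$ exchanges the two boundary circles of $N$, so they lie on opposite sides of $R$. Hence any endpoints of $\omega$ in $\partial N$ lie on the same circle. A component containing both endpoints then contributes $0$. Otherwise the initial component starts on that circle and the final component ends on it, so their contributions cannot be both $+1$ or both $-1$. Thus $q=|\omega\cdot\alpha|\leq1$.
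\end{proof}

\section{The case of a Seifert-$\mathrm m$ curve}\label{mobius}

The following normal form appears in \cite{K20b}. We derive it from the theorems of Grushko, Magnus and Whitehead, for which see \cite{LS77}, and a theorem of Zieschang.

\begin{lem}\label{mform}
If $\alpha$ is Seifert-m, then it reads $xy^Sx^{-1}y^S$, with $S\geq2$, for some complete system $\{A,B\}$ for $H$.
\end{lem}

\begin{proof}
The group of $H[\alpha]$ is $\Pi=\langle t,c\mid tc^St^{-1}c^S\rangle$, with regular fiber $h=c^S$ and $\Pi/\langle h\rangle=\mathbb Z*\mathbb Z_S$. By Grushko's theorem, some basis $x,y$ of $\pi_1(H)$ maps to generators of the two factors. After replacing $t$ by some $t^{\pm1}h^i$, we have $x=t$ and $y=c^m$ in $\Pi$. The elements $x,y$ define surjections $\mathbb Z*\mathbb Z_S\to\Pi/\langle h^m\rangle\to\Pi/\langle h\rangle$ whose composite is an isomorphism. So $m=\pm1$, and $\alpha$ has the same normal closure as $w=xy^Sx^{-1}y^S$. By Magnus's theorem, $\alpha$ is conjugate to $w^{\pm1}$.

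The automorphisms $x\mapsto xy^{\pm1}$ fix $w$, and $y\mapsto yx^{\pm1}$ raise its cyclic length from $2S+2$ to $4S$. By Whitehead's theorem, $w$ is therefore the only shortest cyclic word in its orbit under automorphisms, up to permuting and inverting the generators. Zieschang's theorem \cite{Z70} says that a simple closed curve reads a shortest word in its orbit for any complete system that meets it in the fewest points.
\end{proof}

\begin{prop}\label{mprop}
If $\alpha$ is Seifert-m, then $q\leq1$.
\end{prop}

\begin{proof}
Take $\{A,B\}$ from Lemma~\ref{mform}. In the twice-punctured torus $\Sigma|A$, the curve $\alpha$ consists of one arc with both ends on $A^+$ and one with both ends on $A^-$. They cut $\Sigma|A$ into two annuli $L,L'$ with cores $y^S$. Each annulus has one arc of $A^+$ on one boundary circle, and one arc of $A^-$ on the other. Since $\Sigma|\alpha$ is connected, it is obtained by gluing $L$ to $L'$ along both of these arcs.

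\begin{claim}\label{marcs}
$R$ meets every crossing arc disjoint from $A$. Hence $|\omega\cdot\alpha|\leq1$ for every arc $\omega$ whose interior misses $R\cup A$.
\end{claim}

\begin{proof}
Such a crossing arc $\eta$ joins the two boundary circles of one of the annuli, say $L$. If $R$ misses $\eta$, then $R$ lies in the union of $L'$ and the band $L|\eta$. A loop passing once over this band crosses $A$ twice in the same direction. So $R$ is conjugate into the subgroup generated by $y^S$ and an element
\[
y^ixy^nxy^j=y^i(xy^n)^2y^{j-n}.
\]
This contradicts Lemma~\ref{subgroup} for the basis $xy^n,y$.
\end{proof}

Keeping $A$ fixed, choose $B$ anew so that $\{A,B\}$ is a complete system with $|B\cap R|$ least. It is still a meridian of the solid torus obtained by cutting $H$ along $A$, so $|B\cdot\alpha|=2S$. By \eqref{surgery} and the choice of $B$, there is no wave at $B$ relative to $R$. A wave $\omega$ at $A$, together with an arc of $A$, would form a curve parallel to $B$. Since $A$ meets $\alpha$ in two points of opposite sign, this would give $|\omega\cdot\alpha|\geq2S-1\geq3$, contrary to Claim~\ref{marcs}. So Lemma~\ref{meridian} applies, and Claim~\ref{marcs} gives $q\leq1$.
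\end{proof}

Propositions~\ref{rectprop}, \ref{nonrectprop} and~\ref{mprop} cover all Seifert curves, and Theorem~\ref{main} follows.

\begin{thebibliography}{CGLS87}

\bibitem[B20]{B20}
Berge, J., \emph{Distinguished waves and slopes in genus two}, arXiv:2011.11697.

\bibitem[BRZ88]{BRZ88}
Boileau, M., Rost, M. and Zieschang, H., \emph{On Heegaard decompositions of torus knot exteriors and related Seifert fibre spaces}, Math. Ann. \textbf{279} (1988), 553--581.

\bibitem[BZ98]{BZ98}
Boyer, S. and Zhang, X., \emph{On Culler-Shalen seminorms and Dehn filling}, Ann. of Math. \textbf{148} (1998), 737--801.

\bibitem[CGLS87]{CGLS87}
Culler, M., Gordon, C. McA., Luecke, J. and Shalen, P. B., \emph{Dehn surgery on knots}, Ann. of Math. \textbf{125} (1987), 237--300.

\bibitem[CS83]{CS83}
Culler, M. and Shalen, P. B., \emph{Varieties of group representations and splittings of 3-manifolds}, Ann. of Math. \textbf{117} (1983), 109--146.

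\bibitem[D03]{D03}
Dean, J., \emph{Small Seifert-fibered Dehn surgery on hyperbolic knots}, Algebr. Geom. Topol. \textbf{3} (2003), 435--472.

\bibitem[GL95]{GL95}
Gordon, C. McA. and Luecke, J., \emph{Dehn surgeries on knots creating essential tori, I}, Comm. Anal. Geom. \textbf{3} (1995), 597--644.

\bibitem[HS89]{HS89}
Haas, A. and Susskind, P., \emph{The geometry of the hyperelliptic involution in genus two}, Proc. Amer. Math. Soc. \textbf{105} (1989), 159--165.

\bibitem[HOT80]{HOT80}
Homma, T., Ochiai, M. and Takahashi, M., \emph{An algorithm for recognizing $S^3$ in 3-manifolds with Heegaard splittings of genus two}, Osaka J. Math. \textbf{17} (1980), 625--648.

\bibitem[K20]{K20}
Kang, S., \emph{Hyperbolic tunnel-number-one knots with Seifert-fibered Dehn surgeries}, arXiv:2003.13978.

\bibitem[K20a]{K20a}
Kang, S., \emph{On nonhyperbolicity of P/P and P/SF knots in $S^3$}, arXiv:2003.13970.

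\bibitem[K20b]{K20b}
Kang, S., \emph{Primitive, proper power, and Seifert curves in the boundary of a genus two handlebody}, arXiv:2003.13972.

\bibitem[K21]{K21}
Kang, S., \emph{Tunnel-number-one knot exteriors in $S^3$ disjoint from proper power curves}, Pacific J. Math. \textbf{315} (2021), 369--418.

\bibitem[LS77]{LS77}
Lyndon, R. C. and Schupp, P. E., \emph{Combinatorial Group Theory}, Springer-Verlag, 1977.

\bibitem[Z70]{Z70}
Zieschang, H., \emph{On simple systems of paths on complete pretzels}, Amer. Math. Soc. Transl. (2) \textbf{92} (1970), 127--137.

\end{thebibliography}

\end{document}
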